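\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complexity for polynomial skew products]{NP-complete Julia Sets of Axiom A Polynomial Skew Products of $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperbolic Julia sets in one complex variable can be drawn in polynomial time. Boyd and Wolf proved that the chain recurrent set of an Axiom A polynomial skew product $f(z,w)=(p(z),q(z,w))$ of $\CC^2$ is computable, and raised the problem of computing it in polynomial time. We show that this is possible for all such maps if and only if $\cP=\NP$. Drawing the chain recurrent set, or any of its four hyperbolic parts, is always a problem in $\NP$. In every sufficiently large degree we give an explicit Axiom A skew product, with coefficients in $\bQ(i)$, whose Julia set is $\NP$-complete. In contrast, the Julia set is computable in polynomial time whenever each repelling cycle expands the fiber at least as strongly as the base. The examples show that this threshold is sharp, unless $\cP=\NP$.
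\end{abstract}

\maketitle

%====================================
\section{Introduction}

\subsection{Motivation}

The purpose of this paper is to determine how much time is needed to draw the invariant sets of a hyperbolic polynomial skew product of $\CC^2$. As usual, the cost of a picture is the time needed to decide the color of one pixel of size $2^{-n}$.

In one complex variable, hyperbolicity makes this task easy. Braverman \cite{Br05} and Rettinger \cite{Re05} showed that hyperbolic Julia sets are computable in time polynomial in $n$. The same holds for parabolic Julia sets \cite{Br06} and for the Feigenbaum Julia set \cite{DY}. There are Julia sets and attractors which are very hard to compute, and even non-computable Julia sets \cite{BBY,BY,RY}, but these come from non-hyperbolic maps with specially constructed parameters.

Boyd and Wolf \cite{BW} opened the subject in several complex variables. They proved that the Julia set and the other hyperbolic parts of the chain recurrent set of an Axiom A polynomial skew product are computable. Their theorem carries no bound on the running time. They observed that the fast one-dimensional algorithms rest on conformality, and proposed the problem of finding a polynomial-time algorithm for skew products.

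We show that the loss of conformality is a real obstruction. If the base expands faster than the fiber, then a forward image of a pixel is a long thin tube, and the question whether such a tube meets the Julia set can encode an $\NP$-complete problem.

Some related facts are known for iterated function systems. Dube \cite{Du} proved that it is undecidable whether a self-affine set meets a given segment; see also \cite{JK}. In these results the system is part of the input. Kamo, Kawamura and Takeuti \cite{KKT} showed that self-similar sets satisfying an effective open set condition are computable in polynomial time, and they also constructed a set of $\NP$-complete complexity. Our hard set is the Julia set of one fixed, uniformly expanding polynomial map, and the whole instance is carried by the pixel. We know of no earlier example of this kind.

\subsection{Statement of the Results}

Let $f(z,w)=(p(z),q(z,w))$ be a polynomial skew product of degree $d\ge2$. This means that $p$ and $q$ have degree $d$ and that the coefficient of $w^d$ in $q$ is not zero. We write $q_z(w)=q(z,w)$ and $f^k(z,w)=(p^k(z),Q^k_z(w))$. If $f$ is Axiom A, then its non-wandering set $\Omega$ equals its chain recurrent set, and in the notation of \cite{BW},
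\[
\Omega=J_2\cup X_0\cup X_1\cup\Lambda .
\]
The Julia set $J_2$ is expanding and $X_0$ is attracting. The saddle set $X_1$ is contracting in the base and expanding in the fiber, and the reverse holds on $\Lambda$. To compare the two rates of expansion on $J_2$, we put
\[
\alpha(f)=\inf\left\{\frac{\log|(Q^k_z)'(w)|}{\log|(p^k)'(z)|}\;:\;(z,w)\in J_2,\ k\ge1,\ f^k(z,w)=(z,w)\right\}.
\]
The complexity notions below are defined in Section~\ref{sec:complexity}. We begin with upper bounds, which make the computability theorem \cite[Theorem 1.1]{BW} quantitative for each map.

\begin{thm}\label{thm:upper}
Let $f$ be an Axiom A polynomial skew product of $\CC^2$.
\begin{enumerate}
\item[(a)] The sets $J_2,X_0,X_1,\Lambda$ and $\Omega$ are in $\NP$. They are computable in time $2^{O(n)}$ and polynomial space. If $\cP=\NP$, they are computable in polynomial time.
\item[(b)] The sets $X_0$ and $X_1$ are computable in polynomial time.
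\item[(c)] If $\alpha(f)\ge1$, then $J_2$ is computable in polynomial time.
\end{enumerate}
\end{thm}

Part (c) applies to a non-empty open set of maps in each degree, for instance to all maps near $(z^d,w^d+c)$ with $|c|$ large. Our main result is the matching lower bound. The maps $f_d$ are written down in \eqref{eq:map}.

\begin{thm}\label{thm:hard}
There is $d_0$ such that for every $d\ge d_0$ there is an Axiom A polynomial skew product $f_d(z,w)=(z^d,q(z,w))$ of degree $d$, with coefficients in $\bQ(i)$, for which $J_2$ and $\Omega$ are $\NP$-complete. Moreover,
\[
\alpha(f_d)\ge1-\frac{\log3}{\log d},
\]
and $f_d$ is joined to a product map by a path of Axiom A skew products.
\end{thm}

The two theorems together settle the problem of Boyd and Wolf.

\begin{cor}\label{cor:equiv}
Let $d\ge d_0$ and $\alpha_0<1$. The following are equivalent.
\begin{enumerate}
\item $\cP=\NP$.
\item The chain recurrent set of every Axiom A polynomial skew product of degree $d$ is computable in polynomial time.
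\item The Julia set $J_2$ of every Axiom A polynomial skew product of degree $d$ is computable in polynomial time.
\item The Julia set $J_2$ of every Axiom A polynomial skew product, of any degree, with $\alpha(f)\ge\alpha_0$ is computable in polynomial time.
\end{enumerate}
\end{cor}

The set $J_2$ of an Axiom A product is the product of two hyperbolic Julia sets, so it is computable in polynomial time. Thus, unless $\cP=\NP$, polynomial-time computability is not constant on hyperbolic components.

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions, the facts about skew products that we quote, a shadowing lemma, and an arithmetic lemma. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

%====================================
\section{Background/Preliminaries}\label{sec:prelim}

\subsection{Complexity of sets}\label{sec:complexity}

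We work in the bit model of \cite{BY}, with the norm $\|(z,w)\|=\max(|z|,|w|)$ on $\CC^2$. The Hausdorff distance is denoted by $d_H$. Let $X\subset\CC^2$ be compact. A \emph{pixel} is a pair $(x,n)$, where $n\ge1$ is written in unary and $x$ is a point of the grid $2^{-n-3}\bZ^4$ in a fixed large box around $X$. The pixel is \emph{near} $X$ if $\dist(x,X)\le2^{-n}$, and \emph{far} from $X$ if $\dist(x,X)\ge2\cdot2^{-n}$. The same terms are used for subsets of $\CC$.

\begin{defn}
The set $X$ is \emph{computable in time $T(n)$} if some Turing machine halts within $T(n)$ steps on each pixel $(x,n)$, accepts the near pixels, and rejects the far ones. It is \emph{in $\NP$} if some polynomial-time verifier accepts at least one certificate for each near pixel, and none for a far pixel. It is \emph{$\NP$-hard} if some polynomial-time map sends the yes-instances of an $\NP$-complete problem to near pixels and the no-instances to far pixels. It is \emph{$\NP$-complete} if it is in $\NP$ and $\NP$-hard.
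\end{defn}

A machine for an invariant set of $f$ has an oracle for the coefficients of $f$, and a query to precision $2^{-m}$ costs $m$ steps. As in \cite{Br05}, the machine may depend on $f$, so it may store finitely many rational constants. (The algorithm of \cite{BW}, which has no time bound, is uniform in $f$.) No oracle is needed for the maps of Theorem~\ref{thm:hard}.

We use three elementary facts without further comment. First, $T$ steps of a bounded orbit of a polynomial map can be computed to precision $2^{-n}$ using $O(n+T)$ digits. Second, if a holomorphic function can be evaluated in polynomial time, then so can each of its derivatives, by difference quotients. Third, a simple zero of a smooth real function which can be evaluated in polynomial time is computable in polynomial time, by bisection.

\begin{lem}\label{lem:gap}
Suppose that, for some constant $C$ and all large $m$, a polynomial-time machine accepts the pixel $(y,m)$ if $\dist(y,X)\le2^{-m}$ and rejects it if $\dist(y,X)\ge Cm2^{-m}$. Then $X$ is computable in polynomial time.
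\end{lem}

\begin{proof}
Given $(x,n)$, take the least admissible $m$ with $(Cm+1)2^{-m}\le2^{-n}$. Run the machine on the $O(n^4)$ pixels $(y,m)$ with $\|y-x\|\le2^{-n}+2^{-m}$, and accept if one of them is accepted.
\end{proof}

In particular, polynomial-time computability does not depend on the choice of norm.

\subsection{Polynomial skew products and hyperbolicity}

Let $J_p$ be the Julia set of $p$, and let $A_p$ be its set of attracting periodic points in $\CC$. For $z\in J_p\cup A_p$, let $K_z$ be the set of $w$ for which the sequence $Q^k_z(w)$ is bounded, and let $J_z=\partial K_z$. Then $q_z^{-1}(J_{p(z)})=J_z$. The map $f$ is \emph{vertically expanding} over a set $Z$ if $|(Q_z^k)'(w)|$ grows exponentially in $k$, uniformly for $z\in Z$ and $w\in J_z$. It is \emph{Axiom A} if $\Omega$ is hyperbolic and the periodic points are dense in $\Omega$.

We quote the following results of Jonsson \cite{Jo}, in particular his Theorem~8.2. See also the summaries in \cite{DH,BW}.

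\begin{thm}[Jonsson]\label{thm:jonsson}
A polynomial skew product $f$ is Axiom A on $\CC^2$ if and only if $p$ is hyperbolic and $f$ is vertically expanding over $J_p$ and over $A_p$. In this case the following hold.
\begin{enumerate}
\item The set $\Omega$ equals the chain recurrent set and is the disjoint union of the compact invariant sets $J_2,X_0,X_1,\Lambda$. On each of them, each of $|(p^k)'|$ and $|(Q_z^k)'|$ either grows or decays exponentially, at a uniform rate.
\item The map $z\mapsto J_z$ is continuous on $J_p$, and $J_2=\bigcup_{z\in J_p}\{z\}\times J_z$.
\item $X_1=\bigcup_{z\in A_p}\{z\}\times J_z$, and $X_0$ is a finite union of attracting cycles.
\end{enumerate}
\end{thm}

The next lemma is a form of the classical shadowing and closing lemmas. We include a proof because $f$ is not invertible and may have critical points in $\Omega$.

\begin{lem}\label{lem:shadow}
Let $f$ be Axiom A and let $X$ be one of $J_2,X_0,X_1,\Lambda$. There are $\eta_0,\varkappa\in(0,1)$ and $C\ge1$ with the following properties.
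\begin{enumerate}
\item[(a)] Let $\delta\le\eta_0$. Suppose that $(x_k)_{k\in\bZ/T\bZ}$ satisfies $\dist(x_k,X)\le\eta_0$ and $\|f(x_k)-x_{k+1}\|\le\delta$ for all $k$. Then there is $y\in X$ with $f^T(y)=y$ and $\|f^k(y)-x_k\|\le C\delta$ for all $k$.
\item[(b)] For every periodic point $x\in X$ and every $T\ge1$ there are $y\in X$ and $T'\in[T,T+C]$ such that $f^{T'}(y)=y$ and
\[
\|f^k(y)-f^k(x)\|\le C\varkappa^{\min(k,T-k)}\qquad(0\le k\le T).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $Df$ is lower triangular. Choose $l$ such that each diagonal entry of $Df^l$ has modulus at least $3$ on all of $X$, or at most $1/3$ on all of $X$. By uniform continuity there is $\eta_1>0$ with the following property. Let $(x_k)$ be an $\eta_1$-pseudo-orbit within distance $\eta_1$ of $X$, and let $A_k$ be an average of values of $Df$ on $B(x_k,\eta_1)$. Then products of $l$ consecutive matrices $A_k$ satisfy the same bounds, with $2$ and $1/2$ in place of $3$ and $1/3$.

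For such a bi-infinite sequence and bounded $(e_k)$, the equation $\xi_{k+1}=A_k\xi_k+e_k$ has a unique bounded solution, and $\sup\|\xi_k\|\le C'\sup\|e_k\|$. Indeed, one solves for the first coordinate and then for the second. Each is a geometric series, taken over the future in the expanding case and over the past in the contracting case.

(a) The sequence $x_k+\xi_k$ is an orbit if and only if
\[
\xi_{k+1}=Df(x_k)\xi_k+(f(x_k)-x_{k+1})+N_k(\xi_k),
\]
where the Taylor remainder $N_k$ has Lipschitz constant $O(r)$ on the ball of radius $r$. For small $\eta_0$, the contraction principle gives a $T$-periodic solution with $\|\xi_k\|\le2C'\delta$. The resulting cycle lies in $\Omega$ and is close to $X$, so it lies in $X$.

(b) Partition $X$ into finitely many cells of diameter at most $\eta_0$. Follow the orbit of $x$ up to $f^T(x)$, and then continue along the cycle until it returns to $x$. In this second part, on entering a cell, skip ahead to the last point of this part that lies in that cell. We obtain a closed $\eta_0$-pseudo-orbit whose length exceeds $T$ by at most the number of cells.

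Let $y$ be given by (a). For small $\eta_0$, the differences $\xi_k=f^k(y)-f^k(x)$ have norm at most $\eta_1$ for $0\le k\le T$. They satisfy $\xi_{k+1}=A_k\xi_k$ with $A_k$ as above. Hence their first coordinates are $O(2^{-\min(k,T-k)/l})$. Solving for the second coordinates gives the claim for any $\varkappa\in(2^{-1/l},1)$.
\end{proof}

\subsection{Small solutions of quadratic congruences}

The problem \textsc{Partition} asks whether given positive integers $a_1,\dots,a_s$ satisfy $\sum\pm a_j=0$ for some choice of signs. It is $\NP$-complete \cite{Ka}. Manders and Adleman \cite{MA} proved that it is $\NP$-complete to decide whether a quadratic congruence has a solution below a given bound. We need a version with some slack, and the proof is an adaptation of theirs.

\begin{lem}\label{lem:MA}
Fix integers $D,C_0\ge1$. From an instance of \textsc{Partition} one can compute, in polynomial time, integers $N,a,Y$ with $0\le a<N$ and $1\le Y\le N$ such that:
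\begin{enumerate}
\item[(a)] for a yes-instance, $y^2\equiv a\pmod N$ for some integer $y$ with $|y|\le Y$;
\item[(b)] if $y^2\equiv D^2a\pmod N$ for some integer $y$ with $|y|\le C_0Y$, then the instance is a yes-instance.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=1+D\sum a_j$. Let $p_1,\dots,p_s$ be the first $s$ primes not dividing $2DW$; they are polynomially bounded in the length of the instance. Let $\Pi_j$ be the least power of $p_j$ exceeding $2sW(C_0+D)$, and let $\Pi=\prod\Pi_j$.

Two integers $t_j\in[1,2W]$ satisfy $t_j\Pi/\Pi_j\equiv a_j\pmod W$. They differ by $W$, so we can choose one that is prime to $p_j$. Put $y_j=t_j\Pi/\Pi_j$ and $Y=\sum y_j$. Then
\[
(C_0+D)Y<\Pi,\qquad Y\equiv y_j\pmod{\Pi_j},\qquad p_j\nmid Y .
\]
Let $N=\Pi W^2$, and define $a$ by $a\equiv Y^2\pmod\Pi$ and $a\equiv0\pmod{W^2}$.

If $\sum\epsilon_ja_j=0$ with $\epsilon_j=\pm1$, then $y=\sum\epsilon_jy_j$ is divisible by $W$ and is congruent to $\pm Y$ modulo each $\Pi_j$. This proves (a).

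In (b), $\Pi_j$ divides $(y-DY)(y+DY)$, and $p_j\nmid2DY$. So $y\equiv\epsilon_jDy_j\pmod{\Pi_j}$ for some signs $\epsilon_j$. The integer $y-D\sum\epsilon_jy_j$ is divisible by $\Pi$ and has modulus less than $\Pi$, so it is zero. Since $W\mid y$ and $W$ is prime to $D$, we get $\sum\epsilon_ja_j\equiv0\pmod W$. As $W>\sum a_j$, this sum is zero.
\end{proof}

%====================================
\section{Upper bounds for Axiom A skew products}\label{sec:upper}

In this section $f$ is a fixed Axiom A skew product, and all constants may depend on $f$.

\subsection{Periodic orbits as certificates}

Boyd and Wolf use saddle periodic points to approximate $\Lambda$. We show that, for each of the four sets, period $O(n)$ is enough for precision $2^{-n}$. Let $X$ be one of these sets, which we may assume is not empty. Take $\eta_0$ and $C$ from Lemma~\ref{lem:shadow}, both rational, and store a finite set $F$ of dyadic points with $d_H(F,X)\le\eta_0/4$.

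\begin{alg}\label{alg:NP}
\textbf{Verifying a pixel $(x,n)$.} A certificate consists of a positive integer $T=O(n)$ and a dyadic point $y$ with $O(n)$ digits. Test the following inequalities in order, rejecting at the first failure:
\begin{enumerate}
\item $\|y-x\|\le\frac32\,2^{-n}$;
\item $\dist(f^k(y),F)\le\eta_0/2$ for $k=0,\dots,T-1$;
\item $\|f^T(y)-y\|\le2^{-n}\eta_0/(4C)$.
\end{enumerate}
Accept if all tests pass. Each test is made accurately enough that it fails if the inequality is false, and passes if the left side is at most $0.9$ times the right side.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a) and (b)]
If Algorithm~\ref{alg:NP} accepts, then Lemma~\ref{lem:shadow}(a) gives $\dist(y,X)\le2^{-n}/4$, so the pixel is not far.

Suppose that the pixel is near. Choose a periodic point $x'\in X$ with $\|x'-x\|\le1.1\cdot2^{-n}$. Apply Lemma~\ref{lem:shadow}(b) to a segment of its orbit, of length $O(n)$, which has $x'$ as its middle point. This gives a periodic point in $X$, of period $O(n)$, within $0.1\cdot2^{-n}$ of $x'$. Rounding it to $O(n)$ digits gives an accepted certificate.

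So $X$ is in $\NP$, and hence so is the union $\Omega$. The certificates have $O(n)$ bits, so trying all of them takes time $2^{O(n)}$ and polynomial space. The verifier needs only one oracle query, for $O(n)$ digits, and this query does not depend on the certificate. If we regard the answer as part of the input, the existence of an accepted certificate is an ordinary $\NP$ problem. This proves (a).

An attracting periodic point of $f$ or of $p$ is computable in polynomial time, by iterating a stored point near it. This deals with $X_0$. If $z\in A_p$ has period $k$, then $J_z$ is the Julia set of the hyperbolic polynomial $Q^k_z$, whose coefficients we can compute in polynomial time. By \cite{Br05,Re05}, $J_z$ is computable in polynomial time. The same follows for $\{z\}\times J_z$ and for the finite union $X_1$.
\end{proof}

\subsection{A polynomial-time algorithm when $\alpha(f)\ge1$}

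We first record the fiberwise form of the usual one-dimensional distance estimate.

\begin{lem}\label{lem:distance}
There is $\eta>0$ with the following property. Let $z\in J_p$, $w\in\CC$, $(z_j,w_j)=f^j(z,w)$ and $\delta_j=\dist(w_j,J_{z_j})$. If $\delta_j\le\eta$ for $0\le j<k$, then $\delta_k\asymp|(Q_z^k)'(w)|\,\delta_0$. Moreover, $|(Q_z^k)'(w)|$ is bounded below by a fixed exponentially growing function of $k$.
\end{lem}

\begin{proof}
The second claim follows from vertical expansion and continuity. Since $\partial_wq$ is bounded away from zero near $J_2$, the map $q_{z_j}$ is univalent on a disc of fixed radius about $w_j$. As $q_{z_j}^{-1}(J_{z_{j+1}})=J_{z_j}$, we obtain
\[
\delta_{j+1}=|q_{z_j}'(w_j)|\,\delta_j\,(1+O(\delta_j)).
\]
For small $\eta$ the numbers $\delta_j$ therefore grow at a uniform exponential rate. So $\sum_{j<k}\delta_j=O(\eta)$, and the product of the error factors is bounded above and below.
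\end{proof}

\begin{lem}\label{lem:loglip}
If $\alpha(f)\ge1$, then $d_H(J_z,J_{z'})=O(r\log(1/r))$ for all small $r$ and all $z,z'\in J_p$ with $|z-z'|\le r$.
\end{lem}

\begin{proof}
The function $\log|\partial_wq|-\log|p'|$ is Lipschitz on $J_2$, and its sum over each cycle is non-negative. By Lemma~\ref{lem:shadow}(b), its sums over all segments of periodic orbits in $J_2$ have a common lower bound. Since periodic points are dense,
\begin{equation}\label{eq:dom}
|(p^j)'(z)|=O\big(|(Q_z^j)'(w)|\big)\qquad\text{for }(z,w)\in J_2,\ j\ge0 .
\end{equation}

Let $w\in J_z$, and put $b_j=|(Q_z^j)'(w)|$ and $L=\log(1/r)$. Fix a small $c>0$; the implied constants in this paragraph do not depend on it. Let $k$ be the first index with $b_krL\ge c$. Then $k=O(L)$ and $\sum_{j\le k}b_j=O(c/(rL))$. Write $(z_j,w_j)=f^j(z,w)$, $(z'_j,w'_j)=f^j(z',w)$ and $e_j=|w_j-w_j'|$. By induction and \eqref{eq:dom}, $|z_j-z_j'|=O(b_jr)$ for $j\le k$; the distortion in the base stays bounded because these distances have a small sum. Consequently, as long as $e_j\le1$,
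\[
\frac{e_{j+1}}{b_{j+1}}\le\frac{e_j}{b_j}\,(1+O(e_j))+O(r),\qquad e_0=0 .
\]
If $j\le k$ and $\sum_{l<j}e_l\le1$, this gives $e_l=O(krb_l)$ for $l\le j$, and so $\sum_{l\le j}e_l=O(c)$. For small $c$, induction yields $\sum_{j\le k}(e_j+|z_j-z_j'|)=O(c)$.

It follows that $|(Q^k_{z'})'(w)|\asymp b_k$. By continuity of $z\mapsto J_z$, we also have $\dist(w_j',J_{z_j'})\le\eta$ for $j\le k$ if $c$ is small. Lemma~\ref{lem:distance} now gives $\dist(w,J_{z'})=O(1/b_k)=O(rL)$. The roles of $z$ and $z'$ are symmetric.
\end{proof}

Choose $\eta'>0$ such that $z\in J_p$ and $\dist((z,w),J_2)<2\eta'$ imply $\dist(w,J_z)\le\eta$. A stored finite approximation of $J_2$ provides a \emph{coarse test}, which passes at points within $\eta'$ of $J_2$ and fails at points whose distance from $J_2$ is at least $2\eta'$.

\begin{alg}\label{alg:poly}
\textbf{Testing a pixel $((z,w),m)$ against $J_2$, for large $m$.} Put $r=2^{-m}$.

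(1) Run the polynomial-time algorithm for $J_p$ on $(z,m)$, and reject if it rejects.

(2) Starting with $z^{(m)}=z$, find pixels $(z^{(j)},j)$ accepted by the algorithm for $J_p$, with $|z^{(j+1)}-z^{(j)}|\le3\cdot2^{-j}$. At each step there are boundedly many candidates, and one of them is near $J_p$. This gives polynomial-time approximations of a point $z'\in J_p$ with $|z'-z|\le6r$.

(3) Apply the coarse test to $f^k(z',w)$ for $k=0,1,\dots,C'm$, where $C'$ is a large constant, and stop at the first failure. If there is no failure, accept. If it occurs at $k=0$, reject. Otherwise, accept if and only if $mr\,|(Q^k_{z'})'(w)|$, computed to within a factor $2$, exceeds a small constant $c'$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
Algorithm~\ref{alg:poly} runs in polynomial time. Put $\delta_0=\dist(w,J_{z'})$. By Lemma~\ref{lem:distance}, $\delta_0\le r$ if the coarse test never fails, and $\delta_0\asymp1/|(Q^k_{z'})'(w)|$ if it first fails at some $k\ge1$. So acceptance implies $\dist((z,w),J_2)\le6r+\delta_0=O(mr)$.

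Conversely, suppose that $\dist((z,w),J_2)\le r$. Then step (1) does not reject, and the coarse test passes at $k=0$. Lemma~\ref{lem:loglip} gives $\delta_0=O(mr)$, so the algorithm accepts if $c'$ is small enough. Now apply Lemma~\ref{lem:gap}.
\end{proof}

%====================================
\section{$\NP$-hardness of the Julia set}\label{sec:hard}

Let $d$ be large, and put $M=d-1$ and $\mu=1/M$. Define
\begin{align*}
R(w)&=w\,(1-w^{d-4})\,(1-3w)\big(1-\tfrac32w\big)\big(1-\tfrac12w\big),\\
P(w)&=w+(M-1)R(w),\\
g(z)&=z-1+\tfrac{1+i}{110}\,(11z-z^{11}-10),\\
h(z)&=1-\tfrac1{d-4}\,(1+z+\dots+z^{d-5}).
\end{align*}
Our map is $f=f_d=(z^d,q)$, where
\begin{equation}\label{eq:map}
q(z,w)=P(w)+\big(1-\tfrac12w\big)^2\Big(\mu^5w^8g(z)+27\mu^{10}w^2h(z)\Big).
\end{equation}
It is a polynomial skew product of degree $d$ with coefficients in $\bQ(i)$. Since $g(1)=h(1)=0$, we have $q_1=P$. The lines $w=0$ and $w=2$ are invariant, and on them $\partial_wq$ has the constant positive values $M$ and $P'(2)$.

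We first outline the argument. A suitable forward image of a pixel is a thin tube whose position and slope we can prescribe. We place the tube very close to the line $w=0$. While an orbit stays near this line, its fiber coordinate hardly depends on the base, so many base-$d$ digits of $\arg z$ are free. The term containing $h$ penalizes non-zero digits shortly before the orbit leaves the line.

The tube is positioned so that an orbit of $J_2$ which starts in it must make two long stays near $w=0$, separated by one step near $w=2/3$, and can afford almost no penalty. The free digits of the two stays form two integers. The step near $2/3$ imposes a quadratic relation between them, and this is the congruence of Lemma~\ref{lem:MA}.

\medskip
\noindent\textbf{Notation.} In this section the constants in $O(\cdot)$ are absolute, and $d$ is large compared with them. The constants in $O_d(\cdot)$ and $\lesssim$ may depend on $d$.

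\subsection{Inverse branches and linearization}

Let $Z=\{|z|\le e^{2/d}\}$; on this disc $g$ and $h$ are $O(1)$. The polynomial $R$ has $d$ simple roots $\rho$. Let $V_\rho$ be the disc about $\rho$ of radius $C_1\mu$ if $\rho\in\{0,\frac13,\frac23\}$, and of radius $C_1\mu^2$ if $\rho=2$ or $\rho^{d-4}=1$. Here $C_1$ is a large absolute constant.

\begin{lem}\label{lem:branches}
For $z\in Z$ and $|v|\le4$, the equation $q_z(w)=v$ has exactly one solution in each $V_\rho$, and no others. The map $f$ is Axiom A, and $J_2$ is the set of points with $|z|=1$ and bounded orbit. Moreover, $\Omega\setminus J_2\subset\{z=0\}$, and the last sentence of Theorem~\ref{thm:hard} holds.
\end{lem}

\begin{proof}
The discs $V_\rho$ are disjoint, and $R'=R'(\rho)(1+O(\mu))$ on $V_\rho$. Up to $O(\mu)$, the values of $R'$ at $0,\frac13,\frac23$ are $1,-\frac5{12},\frac23$. At the other roots $|R'|\ge(d-4)/2$. So for large $C_1$, and then large $d$, we have $(M-1)|R|>8$ on each $\partial V_\rho$. There we also have $|q_z-(M-1)R-v|\le8$. Rouch\'e's theorem gives one solution in each of the $d$ discs. The same estimates show that $|\partial_wq|\ge d/3$ on every $V_\rho$.

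Let $|z|\le1$. Since $|q_z(w)|\ge2|w|$ for $|w|\ge3$, the fiber coordinates of a bounded orbit stay in $\bigcup V_\rho$. So $|(Q^k_z)'|\ge(d/3)^k$ on $K_z$. Hence $K_z$ has empty interior, $J_z=K_z$, and $f$ is vertically expanding over $J_p=\{|z|=1\}$ and over $A_p=\{0\}$. Theorem~\ref{thm:jonsson} gives the claims about Axiom A, $J_2$ and $\Omega$. Also $\alpha(f)\ge\log(d/3)/\log d$.

The argument remains valid if the second summand in \eqref{eq:map} is multiplied by any number in $[0,1]$. This gives a path of Axiom A maps to $(z^d,P(w))$.
\end{proof}

We write $\varphi_z(v)$ for the solution in $V_0$, and $\chi_z(v)$ for the solution in $V_{2/3}$. Both are holomorphic in $(z,v)$. A \emph{past} is a sequence $\bz=(z_1,z_2,\dots)$ in $Z$. We use the non-autonomous Koenigs coordinates
\[
\Psi^n_\bz=M^n\,\varphi_{z_n}\circ\dots\circ\varphi_{z_1},\qquad\Psi_\bz=\Psi_\bz^\infty=\lim_{n\to\infty}\Psi^n_\bz .
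\]

\begin{lem}\label{lem:koenigs}
\begin{enumerate}
\item[(a)] For $|w|<4$ the limit exists, $\Psi_\bz^n(w)=\Psi_\bz(w)+O(\mu^n)$, and
\[
\Psi_\bz^n(w)=w+5\mu w^2+O(\mu^2)\qquad(1\le n\le\infty).
\]
In particular, $\Psi_\bz'=1+O(\mu)$ for $|w|\le3$.
\item[(b)] If two pasts satisfy $z_l=z_l'$ for $l<j$, then for $|w|\le3$,
\[
\Psi_\bz(w)-\Psi_{\bz'}(w)=-27\mu^{11+j}\Big(w^2\big(h(z_j)-h(z_j')\big)+O(\mu)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in V_0$ we have $q_z(u)=Mu\,(1-5u+O(\mu|u|))$. Therefore
\[
\varphi_z(v)=\mu v\,\big(1+5\mu v+O(\mu^2|v|)\big).
\]
Put $w_0=w$ and $w_j=\varphi_{z_j}(w_{j-1})$. Then $w_j=\mu^jw(1+O(\mu))$ and
\[
\Psi^n_\bz(w)=w\prod_{j=0}^{n-1}\big(1+5\mu w_j+O(\mu^2|w_j|)\big).
\]
This proves (a), using Cauchy's estimate for the derivative.

For $u\in V_0$ we also have $\partial_wq(z,u)=M(1+O(\mu))$ and
\[
q_z(u)-q_{z'}(u)=27\mu^{10}u^2\big(h(z)-h(z')+O(\mu)\big),
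\]
because $\mu^5u^6=O(\mu^{11})$. Suppose that the two pasts differ only in place $j$. Then
\[
w_j-w_j'=-27\mu^{11+2j}\big(w^2(h(z_j)-h(z_j'))+O(\mu)\big).
\]
Now $\Psi_\bz(w)=M^j\Psi_{(z_{j+1},z_{j+2},\dots)}(w_j)$, so (a) gives (b) in this case. In general, change one entry at a time. The entries beyond place $j$ contribute $O(\mu^{12+j})$ in total.
\end{proof}

For $\theta\in\CC$ with $|\Im\theta|\le2$, the \emph{principal past} of $\theta$ is $(e^{i\theta/d},e^{i\theta/d^2},\dots)$. We denote its Koenigs coordinate by $\Psi_\theta$; it is holomorphic in $\theta$.

Let $\theta$ be real, and let $\bz$ be a backward orbit of $e^{i\theta}$, so that $z_1^d=e^{i\theta}$ and $z_{j+1}^d=z_j$. The \emph{depth} of $\bz$ relative to $\theta$ is the first $j$ with $z_j\ne e^{i\theta/d^j}$. It may be infinite, and we put $\mu^\infty=0$. If the depth $j$ is finite, then $z_j=\zeta e^{i\theta/d^j}$ with $\zeta^d=1$ and $\zeta\ne1$. We have $h(1)=0$ and $h(\zeta)=1+O(\mu)$, and $|h'|\le d$ on the unit disc. Hence Lemma~\ref{lem:koenigs}(b) gives the \emph{penalty formula}
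\begin{equation}\label{eq:penalty}
\Psi_\bz(w)=\Psi_\theta(w)-27\mu^{11+j}\Big(w^2+O\big(\mu+|\theta|d^{1-j}\big)\Big).
\end{equation}

\subsection{The geometry of $J_2$}

The first lemma finds gaps in $J_2$ near the line $w=0$. If $|z|=1$ and $v\in J_z\setminus\{0\}$, there is a first $n\ge0$ with $Q^n_z(v)\notin V_0$, and then $Q^n_z(v)\in V_\rho$ for some $\rho\neq0$. We call $(n,\rho)$ the \emph{type} of $v$.

\begin{lem}\label{lem:gaps}
Let $|z|=1$, and let $v\in J_z$ have type $(n,\rho)$, with $0<|v|\le\frac14$. Let $\tilde v\in\CC$ satisfy $|\tilde v/v-1|\le\mu^2$. Then:
\begin{enumerate}
\item[(a)] $M^n\tilde v=\rho+O(\mu)$;
\item[(b)] $|\Re\tilde v|\ge\mu^{n+1}/5$;
\item[(c)] if $l\in\bZ$, $A\in\{2,8,10\}$ and $|M^l\Re\tilde v-A|<\frac15$, then $A=2$ and $(n,\rho)=(l,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $n\ge1$ and $M^nv=\Psi^n_\bz(w)$ for some past $\bz$ and some $w\in V_\rho$. This gives (a).

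We claim that $B=M^{n+1}\Re\tilde v$ has distance more than $\frac15$ from $\{0,2,8,10\}$. If $\rho\in\{\frac13,\frac23,2\}$, then $B\ge M/4$. If $\rho^{d-4}=1$, then $w=\rho+O(\mu^2)$, and Lemma~\ref{lem:koenigs}(a) gives
\[
B=M\Re\rho+5\Re(\rho^2)+O(\mu).
\]
The claim is clear if $|M\Re\rho|>20$. Otherwise $\rho=\pm ie^{i\psi}$ with $\psi=O(\mu)$, and $\rho^{d-4}=1$ forces $(d-4)\psi\in\frac\pi2\bZ$. So $B=\mp(d-4)\psi-5+O(\mu)$ is within $O(\mu)$ of the set $-5+\frac\pi2\bZ$. This set has distance more than $\frac14$ from $\{0,2,8,10\}$, which proves the claim.

The claim gives (b), and it excludes $l\ge n+1$ in (c). For $l\le n$, part (c) follows from (a).
\end{proof}

Next we study the step near $w=2/3$. For $|\Im\theta|<2/d$ and $|v|<4$, put
\[
U(\theta,v)=\Psi_\theta\big(\chi_{e^{i\theta}}(v)\big).
\]
The polynomial $g$ was chosen so that the curve $\theta\mapsto U(\theta,0)$ has an inflection point at which its speed is not stationary.

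\begin{lem}\label{lem:curve}
There is a real number $\theta_*=O(\mu^3)$ with the following properties. Put
\[
u_*=U(\theta_*,0),\qquad b=\partial_vU(\theta_*,0),\qquad\Gamma(s)=\frac{U(\theta_*+s,0)-u_*}{b},\qquad\gamma=\Gamma'(0).
\]
\begin{enumerate}
\item[(a)] We have $u_*=\frac23+O(\mu)$ and $b=(\frac32+O(\mu))\mu$. For real $\theta$ and $|v|\le3$,
\[
U(\theta,v)-U(\theta,0)=bv\,\big(1+O(\mu^5+\mu|v|)\big).
\]
\item[(b)] There is a real number $\lambda=\frac12+O(\mu^3)$ such that, for $s\in[-\pi,\pi]$,
\[
\Gamma(s)=\gamma\,(s+\lambda s^2)+O(\mu^5|s|^3),\qquad\frac{\mu^5|s|}{200}\le|\Gamma(s)|\le\frac{\mu^5}{10}.
\]
\item[(c)] The number $\nu=i\gamma/|\gamma|$ equals $1+O(\mu^3)$.
\end{enumerate}
For fixed $d$, the numbers $\theta_*,u_*,b,\gamma,\lambda,\nu$ are computable in polynomial time.
\end{lem}

\begin{proof}
On $V_{2/3}$ we have $P'=\frac23M(1+O(\mu))$ and $P''/P'=O(1)$. The point $w^0=\chi_1(0)$ is real, because $P$ is real. Put
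\[
b_0=\frac{\Psi_0'(w^0)}{P'(w^0)}=\big(\tfrac32+O(\mu)\big)\mu,\qquad\kappa_0=\big(1-\tfrac12w^0\big)^2(w^0)^8=\big(\tfrac23\big)^{10}+O(\mu).
\]
Thus $\kappa_0$ is real, and $0.017<\kappa_0<0.018$.

From \eqref{eq:map} we get $\chi_z(v)-\chi_1(v)=O(\mu^6)$, and more precisely
\[
\chi_z(0)-w^0=-\frac{\kappa_0\mu^5}{P'(w^0)}\big(g(z)+O(\mu^5)\big).
\]
Lemma~\ref{lem:koenigs}(b) gives $\Psi_\theta-\Psi_0=O(\mu^{12})$. Therefore $U(\theta,v)=U(0,v)+O(\mu^6)$, and with $G(\theta)=g(e^{i\theta})$,
\begin{equation}\label{eq:U}
U(\theta,0)=U(0,0)-b_0\kappa_0\mu^5\big(G(\theta)+O(\mu^5)\big).
\end{equation}
We have $\partial_vU(0,v)=\Psi_0'(\chi_1(v))/P'(\chi_1(v))=b_0(1+O(\mu|v|))$. By Cauchy's estimate, $\partial_vU(\theta,v)=b_0(1+O(\mu^5+\mu|v|))$ for $|v|\le3$. This proves (a) for any real choice of $\theta_*$, and shows that $b=b_0(1+O(\mu^5))$.

Formula \eqref{eq:U} holds in the strip $|\Im\theta|<2/d$. So for real $\theta$,
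\begin{equation}\label{eq:Uder}
\partial_\theta^lU(\theta,0)=-b_0\kappa_0\mu^5\big(G^{(l)}(\theta)+O(\mu^{5-l})\big),\qquad l=1,2,3 .
\end{equation}
A direct computation gives $G'(0)=G''(0)=i$ and $G'''(0)=-12+11i$. Hence $G''/G'=1+(10+12i)\theta+O(\theta^2)$. By \eqref{eq:Uder}, the imaginary part of $\partial^2_\theta U(\theta,0)/\partial_\theta U(\theta,0)$ has a simple zero $\theta_*=O(\mu^3)$. We define $2\lambda$ as the value of this quotient at $\theta_*$.

Taylor's formula and \eqref{eq:Uder} give the expansion in (b). They also give $\gamma=-i\kappa_0\mu^5(1+O(\mu^3))$, which proves (c). Finally,
\begin{equation}\label{eq:gprime}
|g'(z)-1|=\tfrac{\sqrt2}{10}\,|1-z^{10}|<0.29\qquad(|z|\le1).
\end{equation}
So $|G(\theta_*+s)-G(\theta_*)|$ lies between $0.71|e^{is}-1|$ and $1.29|e^{is}-1|$. Together with \eqref{eq:Uder} for $l=1$, this gives the bounds on $|\Gamma|$.

The inverse branches are simple roots of polynomials, and $\Psi^n_\bz$ converges geometrically. So $U$ can be evaluated in polynomial time, and the last claim follows.
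\end{proof}

Define the real linear functional $\ell(v)=\Re(\bar\nu v)$. It satisfies $\ell(\gamma)=0$, so it measures displacement across the tangent line at the inflection point. We now maximize $\ell$ over the part of $J_2$ near $w=2$.

\begin{lem}\label{lem:tip}
There are $t_*\in[-1,1]$ and $c=c(d)>0$ such that the following holds with $v_*=\Psi_{t_*}(2)=2+O(\mu)$. Let $t\in[-\pi,\pi]$ and $w\in J_{e^{it}}\cap V_2$. Let $\bz$ be a backward orbit of $e^{it}$, of depth $j$ relative to $t$. Then
\[
\ell(v_*)-\ell(\Psi_\bz(w))\ge c\,\big(|w-2|+|t-t_*|^2+\mu^j\big).
\]
For fixed $d$, the numbers $t_*$ and $v_*$ are computable in polynomial time.
\end{lem}

\begin{proof}
For $u\in V_2$ and $z\in Z$ we have
\[
2-q_z(u)=P'(2)\,(2-u)\,\big(1+O(d|u-2|)\big),
\]
where $P'(2)$ is large and positive. If $w\ne2$, the fiber coordinates $w_k$ of the orbit of $(e^{it},w)$ move away from $2$ geometrically, until some $w_n$ lies in another disc $V_\rho$. Then $|w_n|\le1+O(\mu^2)$ and $\sum_{k<n}d|w_k-2|=O(\mu)$. It follows that $|\arg(2-w)|\le\pi/6+O(\mu)$. Since $\bar\nu\Psi_\bz'=1+O(\mu)$, we get
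\[
\ell(\Psi_\bz(2))-\ell(\Psi_\bz(w))\ge\tfrac12|w-2| .
\]
So it remains to treat $w=2$.

By Lemma~\ref{lem:koenigs}(b), every past satisfies
\begin{equation}\label{eq:tip}
\Psi_\bz(2)=\Psi_0(2)-108\mu^{12}\big(h(z_1)+O(\mu)\big).
\end{equation}
For complex $t$ with $|t|\le5$ and $|\Im t|\le2$, comparison with a Riemann sum gives $h(e^{it/d})=1-\int_0^1e^{itx}dx+O(\mu)$. Hence the function $H(t)=\ell(\Psi_t(2))$ satisfies
\[
H(t)=H(0)-108\mu^{12}\Big(1-\frac{\sin t}t+O(\mu)\Big)
\]
on $[-\pi,\pi]$. By Cauchy's estimate, the error term is $O(\mu)$ in the $C^2$ norm. So $H$ has a unique maximum point $t_*=O(\mu)$ in $[-\pi,\pi]$, with $H''(t_*)<0$, and $|t-t_*|^2\lesssim H(t_*)-H(t)$. As a simple zero of $H'$, the number $t_*$ is computable in polynomial time, and so is $v_*$.

If $j\ge2$, then \eqref{eq:penalty} gives $\ell(\Psi_\bz(2))\le H(t)-100\mu^{11+j}$, which is enough. If $j=1$, then $|\arg z_1|\ge\pi/d$, and so
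\[
|1-h(z_1)|\le\frac2{(d-4)|1-z_1|}\le\frac2\pi+O(\mu).
\]
Now \eqref{eq:tip} gives $\ell(\Psi_\bz(2))\le H(0)-30\mu^{12}\le H(t_*)-30\mu^{12}$, which is again enough.
\end{proof}

From now on $d$ is fixed. For a large integer $m$, put
\[
\ep=\mu^m,\qquad\sigma=2\pi d^{-m-1}.
\]
Since $M^{5/2}>d^2$, we have $\ep^{5/2}=o(\sigma^2)$ and $\ep^2=o(\sigma)$ as $m\to\infty$.

The next proposition is the core of the proof. In the coordinate $(\Psi_\bz-u_*)/b$, it describes the points of $J_2$ that come within about $\ep^3$ of the line $\ep^2v_*+\gamma\mathbb R$.

\begin{prop}\label{prop:core}
Fix $C\ge1$, and allow the constants in $O_d$ and $\lesssim$ to depend on $C$. There is an integer $r\ge0$ such that the following holds for all large $m$. Let $\theta=\theta_*+s$ with $s\in[-\pi,\pi]$. Let $\bz$ be a backward orbit of $e^{i\theta}$, of depth $j$ relative to $\theta$. For $w\in J_{e^{i\theta}}\cap V_{2/3}$, put
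\[
\xi(w)=\frac{\Psi_\bz(w)-u_*}b .
\]
\begin{enumerate}
\item[(a)] Suppose that $|s|\le C\ep$, $j>3m$, and $\theta\in t_*d^{-2m-1}+\sigma\bZ$. Then there is such a $w$ with
\[
\xi(w)=\ep^2v_*+\gamma(s+\lambda s^2)+O_d(\ep^3).
\]
\item[(b)] Suppose that $|\xi(w)-\ep^2v_*-\gamma\beta|\le C\ep^3$ for some such $w$ and some real $\beta$ with $|\beta|\le C\ep$. Then
\[
j>3m-r,\qquad|s|\lesssim|\beta|+\ep^2,\qquad\beta=s+\lambda s^2+O_d(\ep^{5/2}),
\]
and $\theta$ lies within $O_d(\ep^{5/2})$ of $t_*d^{-2m-1}+\sigma d^{-r}\bZ$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $w$, put
\[
v=q(e^{i\theta},w),\qquad v'=\frac{U(\theta,v)-U(\theta,0)}b,\qquad E=\frac{\Psi_\theta(w)-\Psi_\bz(w)}b .
\]
Since $\Psi_\theta(w)=U(\theta,v)$, formula \eqref{eq:penalty} and Lemma~\ref{lem:curve}(a) give
\begin{equation}\label{eq:xi}
\xi=\Gamma(s)+v'-E,\qquad E=\mu^{10+j}\big(8+O(\mu+|\theta|)\big).
\end{equation}
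By the definition of $b$ we also have
\begin{equation}\label{eq:vprime}
v'=v+O_d\big((|s|+|v|)\,|v|\big).
\end{equation}

(a) After $2m+1$ steps, the base point $e^{i\theta}$ arrives at $e^{it_*}$. Pull the point $(e^{it_*},2)\in J_2$ back along this base orbit, $2m$ times by the branch $\varphi$ and then once by $\chi$. This defines $w$. By the hypothesis on $\theta$, the first $m$ of these backward steps follow the principal past of $t_*$. So $v=\ep^2v_*+O(\ep^3)$ by Lemma~\ref{lem:koenigs}. The claim follows from \eqref{eq:xi}, \eqref{eq:vprime} and Lemma~\ref{lem:curve}(b).

(b) For large $m$ we have $|\xi|\le\mu^{11}$, and $E=O(\mu^{11})$ in any case. So $|v'|\le\mu^5/9$. By Lemma~\ref{lem:curve}(a), first $v=O(\mu^5)$, and then $v'=v(1+O(\mu^5))$. If $v\ne0$, Lemma~\ref{lem:gaps} therefore applies with $\tilde v=\bar\nu v'$, whose real part is $\ell(v')$.

\emph{Step 1: $s$ is small.} We claim that
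\begin{equation}\label{eq:step1}
|\Gamma(s)|\le M^2(|\xi|+|E|).
\end{equation}
If not, then $v'=-\Gamma(s)(1+O(\mu^2))\ne0$. Let $(n,\rho)$ be the type of $v$. Since $|\rho|\ge\frac13$ and $|v'|\le\mu^5/9$, Lemma~\ref{lem:gaps}(a) gives $n\ge6$. So $\Gamma(s)=O(\mu^6)$, and $s=O(\mu)$ by Lemma~\ref{lem:curve}(b). The same lemma now gives
\[
\ell(\Gamma(s))=O(\mu^5|s|^3)=O(\mu^2|\Gamma(s)|).
\]
Hence $\ell(v')=O(\mu^2|v'|)=O(\mu^{n+2})$. This contradicts Lemma~\ref{lem:gaps}(b), and proves \eqref{eq:step1}.

\emph{Step 2: $v$ has type $(2m,2)$.} By \eqref{eq:step1} and Lemma~\ref{lem:curve}(b),
\[
s=O\big(M^7(|\xi|+|E|)\big)=O(\mu^4).
\]
So $\theta=O(\mu^3)$ and $E=(8+O(\mu))\mu^{10+j}$. Moreover,
\[
\ell(\Gamma(s))=O\big(M^{16}(|\xi|^3+|E|^3)\big)=O_d(\ep^3)+O(\mu^6|E|).
\]
Applying $\ell$ to \eqref{eq:xi}, we obtain
\begin{equation}\label{eq:transversal}
\ell(v')=\ep^2\ell(v_*)+(8+O(\mu))\,\mu^{10+j}+O_d(\ep^3).
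\end{equation}
For large $m$ the last term has modulus at most $\mu\ep^2$. In particular $v\ne0$.

Put $l=\min(2m,10+j)$. Then $M^l\ell(v')$ is within $O(\mu)$ of $2$, $10$ or $8$, according as $2m$ is less than, equal to, or greater than $10+j$. By Lemma~\ref{lem:gaps}(c), the first case holds and $v$ has type $(2m,2)$. So $v$ and $E$ are $O(\ep^2)$. Now \eqref{eq:step1} gives $|s|\lesssim|\beta|+\ep^2\lesssim\ep$, and \eqref{eq:vprime} gives $v'=v+O_d(\ep^3)$.

\emph{Step 3: all penalties are small.} Write $f^{2m+1}(e^{i\theta},w)=(e^{it},\hat w)$ with $t\in[-\pi,\pi]$. By Step 2, $\hat w\in V_2$. Let $\hat\bz$ be the backward orbit of $e^{it}$ which retraces this orbit to $e^{i\theta}$ and then follows $\bz$. Let $\hat\jmath$ be its depth relative to $t$. Then
\[
v=\ep^2\Psi^{2m}_{\hat\bz}(\hat w)=\ep^2\Psi_{\hat\bz}(\hat w)+O(\ep^4).
\]
We insert this in \eqref{eq:transversal} and apply Lemma~\ref{lem:tip}. The result is
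\[
c\,\ep^2\big(|\hat w-2|+|t-t_*|^2+\mu^{\hat\jmath}\big)+7\mu^{10+j}\lesssim\ep^3 .
\]
Thus $j>3m-r$ and $\hat\jmath>m-r$ for some constant $r$. Also $|\hat w-2|\lesssim\ep$ and $|t-t_*|\lesssim\ep^{1/2}$.

It follows that $v'=\ep^2v_*+O_d(\ep^{5/2})$ and $E=O_d(\ep^3)$. By \eqref{eq:xi}, $\gamma\beta=\Gamma(s)+O_d(\ep^{5/2})$, which gives the formula for $\beta$. Finally, entry $m-r$ of $\hat\bz$ is principal, that is,
\[
\exp(id^{m+1+r}\theta)=\exp(it\,d^{r-m}).
\]
Hence $\theta\in td^{-2m-1}+\sigma d^{-r}\bZ$. Since $|t-t_*|d^{-2m-1}\lesssim\ep^{5/2}$, the proof is complete.
\end{proof}

\subsection{From tubes to pixels}

For $w_0,S\in\CC$ and $L,\Delta>0$, define the \emph{tube}
\[
\mathcal T(w_0,S,L,\Delta)=\big\{(e^{i\vartheta},w):\ \vartheta\in[-L,L],\ |w-w_0-S\vartheta|\le\Delta\big\}.
\]
We pull a tube back until it is round, choosing the branches so that its slope stays bounded. This is a covering argument of the kind used for blenders \cite{BD} and for their analogues on jets \cite{Be}.

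\begin{lem}\label{lem:tube}
There are $c_1=c_1(d)>0$ and a polynomial-time algorithm with the following property. Its input consists of dyadic $w_0,S,L,\Delta$ with $|w_0|\le1$, $|S|\le c_1$ and $L^2/c_1\le\Delta<L$. Its output is a pixel such that:
\begin{enumerate}
\item[(a)] if $\mathcal T(w_0,S,L,\Delta)$ meets $J_2$, then the pixel is near $J_2$;
\item[(b)] if $\mathcal T(w_0,S,31L,31\Delta)$ does not meet $J_2$, then the pixel is far from $\Omega$, and hence from $J_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $z_0=1$ and $S_0=S$. Given $(z_k,w_k,S_k)$, we choose a $d$-th root $z_{k+1}$ of $z_k$, and put
\[
w_{k+1}=\chi_{z_{k+1}}(w_k),\qquad a_k=\partial_wq(z_{k+1},w_{k+1}).
\]
We define $S_{k+1}$ by
\[
d\,S_k=iz_{k+1}\,\partial_zq(z_{k+1},w_{k+1})+a_kS_{k+1}.
\]
We have $d/a_k=\frac32+O(\mu)$. For $|z|=1$ and $w\in V_{2/3}$ we have $z\partial_zq=\kappa\mu^5(zg'(z)+O(\mu))$, where $\kappa=(2/3)^{10}$. So the normalized slopes $\hat S_k=dS_k/(\kappa\mu^5)$ satisfy
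\[
\hat S_{k+1}=\big(\tfrac32+O(\mu)\big)\big(\hat S_k-iz_{k+1}g'(z_{k+1})+O(\mu)\big).
\]
For small $c_1$ we have $|\hat S_0|\le2$. If $|\hat S_k|\le2$, then one of the $d$ roots satisfies $|\hat S_k-iz_{k+1}|\le1+O(\mu)$. For this root, \eqref{eq:gprime} gives
\[
|\hat S_{k+1}|\le1.5\cdot1.29+O(\mu)<1.95 .
\]
An approximate computation therefore finds a root with $|\hat S_{k+1}|\le2$, and we choose such a root.

Put $L_k=Ld^{-k}$ and $\Delta_k=\Delta/|a_0\cdots a_{k-1}|$. At each step the ratio $\Delta_k/L_k$ grows by a factor in $[1.4,1.6]$. We stop at an index $K=O(1+\log(L/\Delta))$ with $1\le\Delta_K/L_K\le2$. For $k\le K$ we then have $\Delta_k\le2L_k$ and $L_k^2/\Delta_k\le c_1d^{-k}$.

Choose $n$ with $6L_K\le2^{-n}<12L_K$. Output $(x,n)$, where $x$ is a grid point within $2^{-n}/10$ of $(z_K,w_K)$. Rounding errors grow by a bounded factor at each step, so $O_d(K+n)$ digits suffice, and the algorithm runs in polynomial time.

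At stage $k$ we write points over the unit circle as $(z_ke^{i\vartheta},\,w_k+S_k\vartheta+\omega)$. By the definition of the slopes, $f$ maps stage $k+1$ to stage $k$ by
\[
(\vartheta,\omega)\mapsto\big(d\vartheta,\ a_k\omega+O_d(\vartheta^2+|\omega|^2)\big),
\]
and the inverse branch has the corresponding form. Consider the rescaled coordinates $(\vartheta/L_k,\ a_0\cdots a_{k-1}\omega/\Delta)$. As long as both have modulus at most $40$, one step in either direction preserves the first and changes the second by $O_d(c_1d^{-k})$. For small $c_1$, the total change over $K$ steps is less than $1$. Recall that $J_2$ is invariant under $f$ and under its inverse branches.

A point of $J_2$ in $\mathcal T(w_0,S,L,\Delta)$ therefore pulls back to a point of $J_2$ with $|\vartheta|\le L_K$ and $|\omega|\le2\Delta_K$. This point is within $5L_K$ of $(z_K,w_K)$, hence within $2^{-n}$ of $x$. This proves (a).

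For (b), suppose that a point of $\Omega$ is within $2\cdot2^{-n}$ of $x$. Then it is within $26L_K$ of $(z_K,w_K)$. Since $L<c_1$ is small, it lies in $J_2$ by Lemma~\ref{lem:branches}, and its rescaled coordinates have modulus at most $30$. Its image under $f^K$ is a point of $J_2$ in $\mathcal T(w_0,S,31L,31\Delta)$.
\end{proof}

\subsection{The reduction}

The constants $C_2$ and $m_0$ in the next algorithm depend only on $d$. They are fixed, in this order, in the proof that follows.

\begin{alg}\label{alg:reduction}
\textbf{Encoding a quadratic congruence in a pixel.} The input consists of integers $N,a,Y$ with $0\le a<N$ and $1\le Y\le N$.

(1) Put $m=d\lceil\log_2N\rceil+m_0$, $\ep=\mu^m$ and $\sigma=2\pi d^{-m-1}$. Since $(d/M)^d>2$, we have $N\sigma\le\ep$.

(2) Find $\theta_0\in t_*d^{-2m-1}+\sigma\bZ$ such that $s_0=\theta_0-\theta_*$ satisfies $|s_0|\le\sigma$. Find an integer $B$ within $1$ of $(1+2\lambda s_0)/(N\lambda\sigma)$. Put
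\[
\tau=\frac{\sigma(1+2\lambda s_0)}B,\qquad\beta_0=s_0+\lambda s_0^2+\frac{\tau a}N .
\]

(3) Put
\begin{align*}
w_0&=\mu^{12m}\big(u_*+b\ep^2v_*+b\gamma\beta_0\big),&L&=C_2\,\frac{\sigma Y}{\tau d^{9m}},\\
S&=\mu^{12m}\,b\gamma\,\frac{\tau d^{9m}}{2\pi},&\Delta&=C_2\,\mu^{15m}.
\end{align*}
Replace these four numbers by dyadic approximations with error at most $\mu^{16m}$. Output the pixel given by Lemma~\ref{lem:tube}.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:branches} and Theorem~\ref{thm:upper}(a), only $\NP$-hardness remains to be shown. All constants below are independent of $N,a,Y$.

We have $\tau=N\lambda\sigma^2(1+O(N\sigma))$. So $L$ is comparable to $(Y/N)d^{-8m}$, and $d^{-9m}\lesssim L\lesssim d^{-8m}$. Hence $w_0$, $S$, $L^2/\Delta$ and $\Delta/L$ all tend to $0$ as $m\to\infty$, and Lemma~\ref{lem:tube} applies if $m_0$ is large. By Lemmas~\ref{lem:curve} and~\ref{lem:tip}, Algorithm~\ref{alg:reduction} runs in time polynomial in $\log N$.

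For real $y$, put
\[
F(y)=By+\frac{y^2-a}N .
\]
If $|y|\lesssim Y$, then $|\lambda\sigma^2-\tau/N|\,y^2\lesssim N^3\sigma^3\le\ep^3$. So, for $s=s_0+\sigma y$,
\begin{equation}\label{eq:quadratic}
s+\lambda s^2=\beta_0+\tau F(y)+O_d(\ep^3).
\end{equation}
For such $y$, both $\beta_0$ and $\tau F(y)$ are $O_d(\sigma Y)$. For real $\vartheta$ with $|\vartheta|\le1$, put $\beta(\vartheta)=\beta_0+\tau d^{9m}\vartheta/(2\pi)$. The axis of the tube then satisfies
\begin{equation}\label{eq:axis}
M^{12m}(w_0+S\vartheta)=u_*+b\big(\ep^2v_*+\gamma\beta(\vartheta)\big)+O(\ep^4).
\end{equation}

\emph{A solution gives a near pixel.} Let $y$ be an integer with $|y|\le Y$ and $y^2\equiv a\pmod N$. Then $k=F(y)$ is an integer. Put
\[
\theta=\theta_0+\sigma y,\qquad\vartheta=2\pi kd^{-9m}+\theta d^{-12m}.
\]
After $12m$ steps, the base point $e^{i\vartheta}$ arrives at $e^{i\theta}$. Let $\bz$ be a backward orbit of $e^{i\theta}$ which begins by retracing these steps. Its depth relative to $\theta$ exceeds $3m$, and $|\theta-\theta_*|\le2\ep$.

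Take $w$ from Proposition~\ref{prop:core}(a), with $C=2$. Pull $(e^{i\theta},w)$ back $12m$ times along $\bz$ by the branch $\varphi$. We obtain a point $(e^{i\vartheta},w')\in J_2$. By Lemma~\ref{lem:koenigs}(a) and \eqref{eq:quadratic},
\[
M^{12m}w'=\Psi_\bz(w)+O(\ep^{12})=u_*+b\big(\ep^2v_*+\gamma(\beta_0+\tau k)\big)+O_d(\ep^3).
\]
Since $\beta(\vartheta)=\beta_0+\tau k+O(\ep^3)$, formula \eqref{eq:axis} gives $|w'-w_0-S\vartheta|\lesssim\mu^{15m}$. Also $|\vartheta|\lesssim\sigma Y/(\tau d^{9m})$. The constants in these two bounds do not involve $C_2$. We fix $C_2$ so large that $(e^{i\vartheta},w')$ lies in $\mathcal T(w_0,S,L,\Delta)$. By Lemma~\ref{lem:tube}(a), the output pixel is near $J_2$, and hence near $\Omega$.

\emph{A pixel that is not far gives a solution.} Suppose that the output pixel is not far from $\Omega$. By Lemma~\ref{lem:tube}(b), there is a point $(e^{i\vartheta},w')\in J_2$ with $|\vartheta|\le31L$ and $|w'-w_0-S\vartheta|\le31\Delta$. Put $\beta=\beta(\vartheta)$. Then $|\beta|\lesssim\sigma Y\le\ep$, and by \eqref{eq:axis},
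\[
M^{12m}w'=u_*+b(\ep^2v_*+\gamma\beta)+O_d(\ep^3).
\]
For large $m$ this equals $\frac23+O(\mu)$. By Lemma~\ref{lem:gaps}(a), $w'$ has type $(12m,\frac23)$.

Write $f^{12m}(e^{i\vartheta},w')=(e^{i\theta},w)$ with $|\theta-\theta_*|\le\pi$. Let $\bz$ be a backward orbit of $e^{i\theta}$ which begins by retracing these steps. Then $w\in V_{2/3}$ and $\Psi_\bz(w)=M^{12m}w'+O(\ep^{12})$. So Proposition~\ref{prop:core}(b) applies, with constants $C$ and $r$ that depend only on $d$. Put $D=d^r$.

Entry $3m-r$ of $\bz$ is principal, so $\exp(id^{9m+r}\vartheta)=\exp(i\theta d^{r-3m})$. Hence
\[
\beta=\beta_0+\tau k+O(\ep^3)\qquad\text{for some }k\in D^{-1}\bZ .
\]
The proposition also gives $\theta=\theta_0+\sigma y+O_d(\ep^{5/2})$ for some $y\in D^{-1}\bZ$. Its bound on $|s|$ shows that $|y|\lesssim Y$. Comparing its formula for $\beta$ with \eqref{eq:quadratic}, we find that $\tau(k-F(y))=O_d(\ep^{5/2})$. Since $\tau/N$ is comparable to $\sigma^2$, this says that
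\[
N(k-By)-y^2+a=O_d(\ep^{5/2}\sigma^{-2}).
\]
The left side lies in $D^{-2}\bZ$, and the right side tends to $0$ as $m\to\infty$. So the left side is zero if $m_0$ is large. Multiplying by $D^2$, we see that the integer $Dy$ satisfies
\[
(Dy)^2\equiv D^2a\pmod N,\qquad|Dy|\le C_0Y,
\]
where the integer $C_0$ depends only on $d$.

Now apply Lemma~\ref{lem:MA} with these $D$ and $C_0$, and pass its output to Algorithm~\ref{alg:reduction}. This polynomial-time map sends the yes-instances of \textsc{Partition} to pixels near both $J_2$ and $\Omega$. It sends the no-instances to pixels far from both. Hence $J_2$ and $\Omega$ are $\NP$-hard.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Theorem~\ref{thm:upper}(a), statement (1) implies the other three. By Theorem~\ref{thm:hard}, each of (2) and (3) implies (1). So does (4), because $\alpha(f_{d'})\ge\alpha_0$ for all large $d'$.
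\end{proof}

\subsection*{Future work}

We have not estimated $d_0$, and our construction says nothing about quadratic skew products. It also relies on invariant lines, which a perturbation destroys, so we do not know whether $\NP$-hardness can hold on an open set of parameters. Finally, $\Lambda$ is empty in our examples. Theorem~\ref{thm:upper} places $\Lambda$ in $\NP$, but whether $\Lambda$ itself can be $\NP$-hard remains open.

\begin{thebibliography}{99}

\bibitem{Be} P. Berger, \emph{Generic family with robustly infinitely many sinks}, Invent. Math. \textbf{205} (2016), 121--172.

\bibitem{BBY} I. Binder, M. Braverman and M. Yampolsky, \emph{On computational complexity of Siegel Julia sets}, Comm. Math. Phys. \textbf{264} (2006), 317--334.

\bibitem{BD} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

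\bibitem{BW} S. Boyd and C. Wolf, \emph{Computability for Axiom A polynomial skew products of $\CC^2$}, arXiv:2508.08033.

\bibitem{Br05} M. Braverman, \emph{Hyperbolic Julia sets are poly-time computable}, Electron. Notes Theor. Comput. Sci. \textbf{120} (2005), 17--30.

\bibitem{Br06} M. Braverman, \emph{Parabolic Julia sets are polynomial time computable}, Nonlinearity \textbf{19} (2006), 1383--1401.

\bibitem{BY} M. Braverman and M. Yampolsky, \emph{Computability of Julia Sets}, Algorithms and Computation in Mathematics 23, Springer, 2009.

\bibitem{DH} L. DeMarco and S. L. Hruska, \emph{Axiom A polynomial skew products of $\CC^2$ and their postcritical sets}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1749--1779.

\bibitem{Du} S. Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993), 423--444.

\bibitem{DY} A. Dudko and M. Yampolsky, \emph{Poly-time computability of the Feigenbaum Julia set}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 2441--2462.

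\bibitem{JK} T. Jolivet and J. Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.

\bibitem{Jo} M. Jonsson, \emph{Dynamics of polynomial skew products on $\CC^2$}, Math. Ann. \textbf{314} (1999), 403--447.

\bibitem{KKT} H. Kamo, K. Kawamura and I. Takeuti, \emph{Computational complexity of fractal sets}, Real Anal. Exchange \textbf{26} (2000/01), 773--794.

\bibitem{Ka} R. M. Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{MA} K. L. Manders and L. Adleman, \emph{NP-complete decision problems for binary quadratics}, J. Comput. System Sci. \textbf{16} (1978), 168--184.

\bibitem{Re05} R. Rettinger, \emph{A fast algorithm for Julia sets of hyperbolic rational functions}, Electron. Notes Theor. Comput. Sci. \textbf{120} (2005), 145--157.

\bibitem{RY} C. Rojas and M. Yampolsky, \emph{Computational intractability of attractors in the real quadratic family}, arXiv:1703.04660.

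\end{thebibliography}

\end{document}
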